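\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{conv}{Notation and Conventions}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\NN}{\mathfrak{N}}
\newcommand{\Per}{\mathscr{P}}
\newcommand{\tf}{\mathrm{tf}}
\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\Or}{\mathrm{O}}
\DeclareMathOperator{\Def}{Def}
\newcommand{\Deflt}{\Def^{\mathrm{lt}}}
\newcommand{\Defad}{\Def^{\mathrm{adm}}}
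\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\NE}{NE}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Global Torelli for PEVs]{A Global Torelli Theorem for Primitive Enriques Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a global Torelli theorem for primitive Enriques varieties, with no restriction on their singularities, Betti numbers or covering group, and we describe the image and the fibers of the period map. When the singularities are allowed to vary, we show that the polarized period map is a bijection onto an arithmetic quotient of a ball or of a domain of type IV. In dimension at least six, all flat deformations are unobstructed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By the decomposition theorem, in its final form \cite{BGL22}, compact K\"ahler klt varieties with numerically trivial canonical class are obtained from tori, Calabi--Yau varieties and symplectic varieties by taking products and quasi-\'etale quotients. The symplectic pieces are governed by their periods. For manifolds this is Verbitsky's global Torelli theorem \cite{Ver13,Huy12}. Bakker and Lehn \cite{BL22} extended it to locally trivial deformations of primitive symplectic varieties (PSVs) with $b_2\geq5$. Examples with $b_2=4$ can be found in \cite{DKPW26}.

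Less is known about the quotients. Enriques manifolds, the free quotients of irreducible holomorphic symplectic manifolds, were introduced in \cite{OS11a,BNWS11}. They satisfy a local Torelli theorem by Oguiso--Schr\"oer \cite{OS11b} and a global one by Raman \cite{Ram25}. Their singular analogs are the \emph{primitive Enriques varieties} (PEVs) of \cite{DOTX24}: quotients $Y=X/G$ of a PSV by a nontrivial finite group acting nonsymplectically and freely in codimension one. Denisi, Tsakanikas and Xie \cite[Theorems 1.1 and 1.2]{DTX25} showed that the space $\Deflt(Y)$ of locally trivial deformations is smooth and that its period map is a local isomorphism. In this paper we make their theorem global, and we extend it to deformations which are not locally trivial.

\medskip

We fix some notation. The group $G$ is cyclic of some order $d\geq2$, and $g$ denotes the generator acting on $H^{2,0}(X)$ by $\xi=e^{2\pi i/d}$. The cover $X\to Y$ is regarded as part of the structure, so isomorphisms and birational maps of PEVs are equivariant maps of the covers; see Subsection \ref{ss:PEV}. Let $(L,q)$ be a lattice with a $G$-action. A \emph{marking} of $Y$ is an equivariant isometry $H^2(X,\Z)_\tf\to L$ for the Beauville--Bogomolov--Fujiki (BBF) form. By the results just quoted, the spaces $\Deflt(Y)$ glue to a possibly non-Hausdorff complex manifold parametrizing marked PEVs. Its period map is a local isomorphism to
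\[
\DD_L=\{[\omega]\in\P(L_\C)\mid g\omega=\xi\omega,\ q(\omega)=0,\ q(\omega,\overline\omega)>0\}.
\]
For a marked PEV $y$ we write $\Amp(y)\subseteq L^G_\R$ for its ample cone.

\begin{thm}[Global Torelli theorem for PEVs]\label{thm:A}
Let $\NN$ be any connected component of the moduli space of $L$-marked primitive Enriques varieties, and let $\Per\colon\NN\to\DD$ be the period map to the corresponding connected component of $\DD_L$.
\begin{enumerate}[\normalfont(i)]
\item Points of $\NN$ with the same period correspond to birational PEVs. The fiber of $\Per$ over a very general point of $\DD$ consists of exactly one point.
\item There is an open convex cone $\mathcal K\subseteq L^G_\R$ such that, for every $t\in\Per(\NN)$, the cones $\Amp(y)$ with $\Per(y)=t$ are pairwise disjoint and their union is a dense subset of $\mathcal K$. In particular, a point of $\NN$ is determined by its period and one ample class.
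\item The image of $\Per$ is the complement of a locally finite union of rational hyperplane sections:
\[
\Per(\NN)=\DD\setminus\bigcup_{\delta\in\Sigma}\delta^\perp .
\]
\item The stabilizer of $\NN$ in the group of equivariant isometries of $L$ acts on $\DD$ through an arithmetic group.
\end{enumerate}
\end{thm}

The set $\Sigma$ is given in \eqref{eq:Sigma}. It consists of the wall classes on a $\Q$-factorial terminalization of the cover which are orthogonal to $L^G$ but not to $L$. For Enriques surfaces these are the anti-invariant $(-2)$-classes, and (iii) is the classical description of the image \cite{Hor78,Nam85}.

The missing periods belong to more singular varieties. We call a family of PEVs \emph{admissible} if it is the quotient of a flat family of PSVs by a fiberwise action of $G$. Our second result shows that every period occurs once such families are allowed.

\begin{thm}[Moduli of polarized PEVs]\label{thm:B}
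Let $(Y,h)$ be a polarized primitive Enriques variety. There exist a lattice $T$ of signature $(2,*)$ with an isometry $\rho$ whose minimal polynomial is the cyclotomic polynomial $\Phi_d$, a component $D_\rho$ of the associated domain $\DD_T$, a finite index subgroup $\Gamma$ of the centralizer $\Or(T,\rho)$ of $\rho$ in $\Or(T)$ preserving $D_\rho$, and an admissible polarized family $\Y\to D_\rho$ such that:
\begin{enumerate}[\normalfont(i)]
\item the fiber $Y_t$ has period $t$ for every $t\in D_\rho$;
\item the fibers are precisely the polarized PEVs which can be joined to $(Y,h)$ by a chain of admissible polarized families over connected bases;
\item $Y_s$ and $Y_t$ are isomorphic as polarized PEVs if and only if $s\in\Gamma t$.
\end{enumerate}
Moreover, $\Gamma\backslash D_\rho$ is the coarse moduli space of this deformation class.
\end{thm}

Here $D_\rho$ is a domain of type IV if $d=2$ and a ball if $d\geq3$. It contains the period domain $\DD$ of $Y$ and may be larger. We finally describe the space $\Defad(Y)=\Def(X)^G$ of admissible deformations and compare it with the full Kuranishi space.

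\begin{thm}[The Kuranishi family of a PEV]\label{thm:C}
In the setting of Theorem \ref{thm:B}, write $Y=Y_p$.
\begin{enumerate}[\normalfont(i)]
\item The space $\Defad(Y)$ is smooth, and the classifying map $(D_\rho,p)\to\Defad(Y)$ is the quotient by a finite complex reflection group. It restricts to an isomorphism $(\DD,p)\to\Deflt(Y)$.
\item If $\dim Y\geq6$, then $\Def(Y)=\Defad(Y)$. Hence $\Def(Y)$ is smooth and every small flat deformation of $Y$ is a primitive Enriques variety.
\end{enumerate}
\end{thm}

The equality in (ii) fails in dimensions $2$ and $4$; see Section \ref{s:app}, where we also globalize an application of \cite{DTX25}. Theorems \ref{thm:B} and \ref{thm:C} are proved in Section \ref{s:adm}, and Theorem \ref{thm:A} in Section \ref{s:Torelli}.

These results do not follow by taking fixed loci in \cite[Theorem 1.1]{BL22}. That theorem requires $b_2\geq5$, its birational maps need not be equivariant, and it does not decide at which periods $g$ is biregular. We instead construct in Section \ref{s:taut} a family of singular varieties over a whole polarized period domain, and we lift $g$ to it. The Torelli theorem of Bakker--Lehn is used only in Proposition \ref{prop:indep}, where its hypothesis holds automatically.

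\medskip

We end with related work. For manifolds of $\mathrm{K3}^{[n]}$ type, the periods of nonsymplectic automorphisms of prime order were described by Joumaah \cite{Jou16} and Boissi\`ere--Camere--Sarti \cite{BCS19}; for K3 surfaces with ADE singularities see \cite{AEH24}. Without a group action, Odaka--Oshima \cite{OO21} related polarized singular limits of hyperk\"ahler manifolds to the full arithmetic quotient. Our construction combines the covering space strategy of \cite{Ver13,Huy12}, the degeneration method of \cite{KLSV18} and \cite[Section 7]{BL22}, and Markman's ideas on Galois covers and gerbes \cite{Mar10,Mar21}. Wall classes are a polarized version of the walls in \cite{AV15,Nam15,LMP24}. The choice of a lift of $g$ is modeled on the theory of maximal eigenspaces in reflection groups \cite{Spr74,LS99}.

\section{Preliminaries}

\begin{conv}~
\begin{enumerate}[(1)]
\item A \emph{family} is a flat proper morphism of complex spaces. The fibers of $\X\to S$ are written $X_s$, and $\Delta$ is a small disc. A \emph{polarization} is the class in $H^2(X,\Z)_\tf$ of an ample line bundle. In a \emph{polarized family} these classes come, locally on the base, from a relatively ample line bundle.
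\item A \emph{$K$-trivial variety} is a normal projective variety with canonical singularities, $\omega_X\simeq\OO_X$ and $H^1(X,\OO_X)=0$. It has no nonzero vector fields, since $\Aut^0(X)$ is linear and $X$ is not uniruled.
\item Isomorphisms act on cohomology by push-forward. On a PSV we use the BBF form $q$ to regard the class of a curve as an element of $H^2(X,\Q)$.
\item \emph{Very general} means outside a countable union of nowhere dense, locally closed analytic subsets.
\end{enumerate}
\end{conv}

\subsection{Primitive symplectic varieties}

A PSV is a compact K\"ahler symplectic variety with $H^1(X,\OO_X)=0$ whose symplectic form spans $H^0(X,\Omega_X^{[2]})$. We use the Fujiki relation and the projectivity criterion of \cite{BL22}: a PSV with a rational $(1,1)$-class of positive square is projective. In a family of PSVs the sheaves $R^if_*\OO$ are locally free and commute with base change. Hence, over a manifold, a flat integral class which is of type $(1,1)$ on all fibers comes locally from a line bundle.

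A projective PSV has a $\Q$-factorial terminalization, and only finitely many \cite{BCHM10}. These are again PSVs. We collect what we need about them.

\begin{thm}\label{thm:known}
Let $\pi\colon X'\to X$ be a $\Q$-factorial terminalization of a projective PSV, and let $N(\pi)\subseteq H^2(X',\Q)$ be the orthogonal complement of $\pi^*H^2(X,\Q)$.
\begin{enumerate}[\normalfont(i)]
\item The Kuranishi families of $X$ and $X'$ are universal with smooth bases, and $\Def(X')=\Deflt(X')$. The morphism $\pi$ extends to a morphism between them, over a finite surjective map $\Def(X')\to\Def(X)$.
\item Small deformations of $X'$ are $\Q$-factorial terminal PSVs, and the local period map of $X'$ is a local isomorphism.
\item The map $\pi^*$ is injective on $H^2(X,\Z)$ and preserves $q$ up to a positive scalar. The space $N(\pi)$ is negative definite and spanned by the classes of contracted curves. The locus in $\Def(X')$ where it stays of type $(1,1)$ maps isomorphically onto $\Deflt(X)$.
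\item If $\pi$ contracts a divisor, then the map in \emph{(i)} has degree greater than one.
\end{enumerate}
\end{thm}

For (i) see \cite[Main Theorem and Theorem 1]{Nam06}. Parts (ii) and (iii) are in \cite[Lemma 2.1, Corollary 4.11, Proposition 5.5 and 5.20--5.22]{BL22}. Part (iv) follows from \cite[Theorem 1.6(1)]{LMP24}, by which the map is Galois with group a product of Weyl groups, one for each codimension two component of the singular locus of $X$.

\subsection{Primitive Enriques varieties}\label{ss:PEV}

The cover $X$ of a PEV $Y$ is projective \cite[Lemma 2.10]{DTX25}. A polarization on $Y$ means a $G$-invariant polarization on $X$. All $G$-invariant classes in $H^2(X,\R)$ are of type $(1,1)$.

Keeping track of the cover is necessary in order to speak of periods. It is no extra datum for surfaces, where $X$ is the index-one cover. Nor is it when $X$ is irreducible symplectic. In that case a quasi-\'etale Galois cover of $Y$ dominating $X$ carries a single line of reflexive $2$-forms, and $X$ is the quotient by the kernel of the character of this line.

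By universality, $G$ acts on the Kuranishi family of $X$, and the fixed subspace $\Defad(Y)=\Def(X)^G$ is the base of the universal equivariant deformation. It is smooth, because the action on the smooth germ $\Def(X)$ can be linearized. By \cite[Theorem 1.1]{DTX25} we have $\Deflt(Y)=\Deflt(X)^G$.

\begin{lem}\label{lem:fix}~
\begin{enumerate}[\normalfont(i)]
\item The fixed locus of a nonsymplectic automorphism of a projective PSV of dimension $2n$ has dimension at most $n$.
\item Let $G$ act fiberwise on a polarized family of PSVs over a connected base. If one quotient $X_s/G$ is a PEV, then all of them are.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By \cite[Theorem 2.3]{Kal06}, the smooth strata given by the iterated singular loci carry symplectic forms induced by the Poisson bracket. The automorphism multiplies these forms by a constant different from $1$. So each component of the fixed locus is isotropic in the stratum containing its general point.

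(ii) The character of $G$ on $H^2(X_s,\OO_{X_s})$ is constant, so the action is nonsymplectic on every fiber. For $n\geq2$ we conclude by (i). For $n=1$, consider the set of $s$ such that a given element of $G$ fixes a curve in $X_s$ pointwise. It is closed by semicontinuity of fiber dimension. It is open because, on the smooth locus of the family, the fixed locus is smooth over the base.
\end{proof}

\subsection{Auxiliary results}

The first three lemmas are variants of the theorem of Matsusaka--Mumford \cite{MM64}.

\begin{lem}\label{lem:MM}
Let $F\colon\X_1\dashrightarrow\X_2$ be a bimeromorphic map between projective families of $K$-trivial varieties over $\Delta$. Then $F$ restricts to a birational map of the central fibers. If $F$ is an isomorphism of polarized families over $\Delta^*$, then it is an isomorphism.
\end{lem}

\begin{proof}
The pairs $(\X_i,X_{i,0})$ are plt by inversion of adjunction, and their log canonical sheaves are trivial. Generators of these sheaves differ by a meromorphic function of the coordinate $t$ on $\Delta$. So there is $k\in\Z$ such that the log discrepancies of every divisor $E$ over $t=0$ satisfy $a_2(E)=a_1(E)+k\operatorname{ord}_E(t)$. Each $a_i$ is nonnegative and vanishes only on $X_{i,0}$. Taking $E=X_{1,0}$ and $E=X_{2,0}$ gives $k=0$, and shows that these two divisors correspond under $F$. In the second case $F$ is thus an isomorphism in codimension one which matches relatively ample classes, hence an isomorphism.
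\end{proof}

\begin{lem}\label{lem:rigid}
Let $\X_1,\X_2$ be polarized families of $K$-trivial varieties over a connected manifold $U$. The sheaf on $U$ of isomorphisms of polarized families is locally constant, with finite and possibly empty stalks. Two isomorphisms over $U$ which agree on one fiber are equal.
\end{lem}

\begin{proof}
Locally on $U$, the relative space $I$ of polarized isomorphisms is Zariski open in a relative Hilbert scheme with fixed Hilbert polynomial. It is closed there by Lemma \ref{lem:MM}, and it is unramified over $U$ since the fibers have no vector fields. Thus $I\to U$ is finite and unramified, which gives the last claim. Over a small ball, $I$ is a finite disjoint union of closed subspaces of the ball. Those with nonempty interior are the whole ball, and only they have local sections.
\end{proof}

\begin{lem}\label{lem:bir}
Suppose in addition that $G$ acts fiberwise on $\X_1$ and $\X_2$. If $X_{1,t}$ and $X_{2,t}$ are equivariantly birational for all $t$ in a nonempty open set, then they are so for all $t\in U$.
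\end{lem}

\begin{proof}
We may assume that $U$ is a ball over which both families are projective. The graphs of equivariant birational maps form a Zariski open subset $H^\circ$ of the $G$-fixed locus $H$ of the relative Hilbert scheme of $\X_1\times_U\X_2$. The countably many components of $H$ are proper over $U$. By Baire's theorem, one which meets $H^\circ$ surjects onto $U$. Given $t$, choose a disc in this component with center over $t$ and with $\Delta^*$ in $H^\circ$, and apply Lemma \ref{lem:MM}.
\end{proof}

\begin{lem}\label{lem:pos}
Let $\X\to(S,0)$ be a family and let $a$ be a polarization on $X_0$. For $s$ near $0$, the class on $X_s$ induced by $a$ has positive degree on every compact curve.
\end{lem}

\begin{proof}
Let $\iota\colon X_0\to\P^r$ be an embedding given by a multiple of $a$. Embed $\P^r$ smoothly in a Euclidean space, with tubular retraction $\tau$. Choose local holomorphic extensions $\iota_j$ of $\iota$ and a partition of unity $\chi_j$, and put $\Phi=\tau(\sum\chi_j\iota_j)$ near $X_0$. On the Zariski tangent spaces of $X_0$ we have $d\Phi=d\iota$. Hence the closed form $\eta=\Phi^*\omega_{\mathrm{FS}}$ satisfies $\eta(v,iv)>0$ for all nonzero $v$ in these spaces. By compactness the same holds on nearby fibers, so $\eta$ has positive integral on their curves.
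\end{proof}

\section{Families over polarized period domains}\label{s:taut}

Let $\Lambda$ be a lattice of signature $(3,*)$, and set
\[
\Omega=\{[\omega]\in\P(\Lambda_\C)\mid q(\omega)=0,\ q(\omega,\overline\omega)>0\}.
\]
Fix $h\in\Lambda$ with $q(h)>0$ and one of the two components $D$ of $\Omega\cap h^\perp$. The manifold $D$ is contractible, and the stabilizer $\Or(\Lambda,h)$ of $h$ acts properly discontinuously on $\Omega\cap h^\perp$. We call $t\in D$ \emph{generic} if $t^\perp\cap\Lambda_\Q=\Q h$. Generic points are dense.

\subsection{Tautological families}

A \emph{marked terminalization} $m=(\pi,\phi)$ consists of a $\Q$-factorial terminalization $\pi\colon X'\to X$ of a projective PSV and an isometry $\phi\colon H^2(X',\Z)_\tf\to\Lambda$. If $p$ is its period, Theorem \ref{thm:known} gives a finite surjective map and a morphism of families over $(\Omega,p)$,
\[
a_m\colon(\Omega,p)\to\Def(X),\qquad \Pi\colon\X'_m\to\X_m .
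\]
Here $\X'_m$ is the Kuranishi family of $X'$, and $\X_m$ is the pullback of that of $X$. The fibers $X_t$ have rational Gorenstein singularities and each $\Pi_t$ is bimeromorphic. Let $B_m$ be the closed analytic set of those $t$ for which $\Pi_t$ is not an isomorphism.

We call $m$ a \emph{model} at $p$ if $p\in D$ and $\phi^{-1}(h)$ is the pullback of a polarization on $X$. In this case $\X_m|_D$ is a polarized family of PSVs. It is the relative ample model of $h$ on $\X'_m|_D$, and $(\Pi_t,\phi)$ is a model for all $t\in D$ near $p$. If $t$ is generic, then $X'_t$ has Picard number one. So $t\notin B_m$, and $X_t$ inherits a marking $\phi_t$. Since any marked terminalization is a model for some $h$, the set $B_m$ is always nowhere dense.

The proof of the following lemma adapts an argument of Markman \cite{Mar10}.

\begin{lem}\label{lem:Galois}~
\begin{enumerate}[\normalfont(i)]
\item For $i=1,2$, let $m_i$ be a $\Lambda_i$-marked terminalization of $X_i$ with period $p_i$, and let $u\colon X_1\to X_2$ be an isomorphism. Then $u_*$ extends to an isometry $\gamma\colon\Lambda_1\to\Lambda_2$ with $\gamma(p_1)=p_2$, and $u$ extends to an isomorphism $\X_{m_1}\to\X_{m_2}$ over $\gamma$ which induces $\gamma$ on the cohomology of general fibers.
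\item The map $a_m$ is the quotient by a finite group $W\subseteq\Or(\Lambda)$ acting trivially on $H^2(X,\Q)$. Its elements are the isometries as in \emph{(i)} for $m_1=m_2=m$ and $u=\mathrm{id}$.
\end{enumerate}
\end{lem}

\begin{proof}
Identify $X_1=X_2=X$ by $u$. Choose finite representatives $a_i\colon U_i\to V$ of $a_{m_i}$ between connected manifolds, with $a_i^{-1}(0)=\{p_i\}$. Take $v\in V$ outside the branch loci and the images of the $B_{m_i}$, and take any $t_i\in a_i^{-1}(v)$. The fiber $X_v$ receives two markings. They differ by an isometry $\gamma$, which is the identity on the classes coming from $X$.

The local inverses of $a_1$ and $a_2$ near $v$ are the period maps for these two markings. Hence the irreducible component $Z$ of $U_1\times_VU_2$ through $(t_1,t_2)$ lies in the graph of $\gamma$. The map $Z\to U_1$ is finite between spaces of equal dimension, so it is surjective. Therefore $a_2\circ\gamma=a_1$ and $\gamma(p_1)=p_2$. This gives (i), as both families are pulled back from $V$ and the markings are locally constant off the $B_{m_i}$.

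For $m_1=m_2$, the isometries with these properties form a group $W$. It is finite, as it fixes $p_1$ and a polarization, and we have just seen that it is transitive on a general fiber of $a_m$. As $\Def(X)$ is normal, (ii) follows.
\end{proof}

\begin{dfn}
A \emph{tautological family} over an open set $U\subseteq D$ is a polarized family $\X\to U$, with markings $\phi_t$ of the fibers over generic points, which near each $p\in U$ is isomorphic, compatibly with the markings, to $\X_m|_D$ for some model $m$ at $p$. We then call $m$ a \emph{model of $\X$} at $p$.

An \emph{equivalence} between tautological families for $(\Lambda_1,h_1)$ and $(\Lambda_2,h_2)$ is a pair $(\gamma,F)$, where $\gamma$ is an isometry with $\gamma(h_1)=h_2$ and $F$ is an isomorphism of families over $\gamma$ inducing $\gamma$ on the marked fibers. It is an \emph{isomorphism} if $\gamma=\mathrm{id}$.
\end{dfn}

The family $\X_m|_D$ is tautological, since $\X'_m$ is the Kuranishi family of each of its fibers and determines its ample model. Over a small ball the markings extend to a trivialization of the cohomology on the connected complement of an analytic subset. Compatibility with the markings can therefore be checked at one generic point. By Lemma \ref{lem:rigid} we obtain:
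\begin{equation}\label{eq:lc}
\text{the sheaf of isomorphisms between two tautological families is locally constant.}
\end{equation}
For every $t$, a model gives an embedding $H^2(X_t,\Z)_\tf\subseteq\Lambda$. It does not depend on the model, because it is the specialization map to a nearby generic fiber followed by the marking.

\subsection{Limits of polarized PSVs}

The next statement is a polarized form of the filling theorems of \cite{KLSV18} and \cite[Section 7]{BL22}. The use of volumes goes back to Wang \cite{Wan97}.

\begin{prop}\label{prop:fill}
Let $(C,0)$ be a smooth algebraic curve and let $\X^*\to C\setminus\{0\}$ be an algebraic family of PSVs with a relatively ample line bundle $\mathcal L^*$. Assume that the local monodromy on $H^2$ at $0$ is trivial and that the period map extends over $0$. After a finite base change, the family extends over a disc around $0$ to a family of PSVs carrying a relatively ample line bundle which is fiberwise isomorphic to $\mathcal L^*$ away from $0$.
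\end{prop}

\begin{proof}
We shrink $C$ freely. Let $2n$ be the fiber dimension.

\emph{Step 1}: A minimal model. After base change, choose a projective semistable model $f\colon\mathscr U\to C$ whose general fibers resolve those of $\X^*$. By \cite[Theorem 1.1 and Corollary 2.9]{HX13}, an MMP over $C$ ends with a good minimal model $\mathscr V$. The fiber $V_0$ is reduced, $(\mathscr V,V_0)$ is dlt, and $K_{\mathscr V}\sim_{\Q,C}0$. The divisor on $\mathscr V$ of a generator of $f_*\omega_{\mathscr U/C}$ is effective and numerically trivial over $C$. It is thus an integral multiple of $V_0$, hence zero.

\emph{Step 2}: The pair $(\mathscr V,V_0)$ is plt. By assumption there are symplectic forms $\sigma_t$ whose classes extend holomorphically over $0$, with $q(\sigma_0,\overline\sigma_0)>0$. By the Fujiki relation, $\int(\sigma_t\overline\sigma_t)^n$ has a finite positive limit. By \cite{Ste76}, the sheaf $f_*\Omega^k_{\mathscr U/C}(\log U_0)$ is the top Hodge subbundle of the canonical extension of $R^kf_*\C$. The classes $\sigma_t$ and $\sigma_t^n$ lie in constant local subsystems and have nonzero limits. Thus $\sigma$ is a relative logarithmic $2$-form, and $\sigma^n$ generates $f_*\omega_{\mathscr U/C}$, hence also $\omega_{\mathscr V/C}$.

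If $V_0$ were reducible, there would be a smooth point of $\mathscr V$ with coordinates in which $t=xy$. There $\sigma^n$ is a unit times $\frac{dx}{x}\wedge dz_1\wedge\dots\wedge dz_{2n-1}$. The volume would then grow at least like $\log(1/|t|)$, which is false. So $V_0$ is irreducible and the pair is plt.

\emph{Step 3}: The limit. Let $A$ be the divisor on $\mathscr V$ obtained from a member of $|k\mathcal L^*|$, $k\gg0$, by pulling back to $\mathscr U$, taking the closure and pushing forward. Let $\X$ be the canonical model over $C$ of the klt pair $(\mathscr V,\varepsilon A)$ \cite{BCHM10}. It extends $\X^*$, and the image $\mathcal A$ of $A$ is a relatively ample $\Q$-Cartier divisor. The birational contraction $\mathscr V\dashrightarrow\X$ is crepant. So $(\X,X_0)$ is plt, and $X_0$ has canonical singularities and trivial canonical sheaf.

The form $\sigma$ is regular in codimension one, hence regular, on the smooth locus of $\X\to C$. It is nondegenerate there, as $\sigma^n$ generates $\omega_{\X/C}$. By the extension theorem \cite{KS21}, $X_0$ is symplectic. It is primitive because $h^i(\OO)$ is constant in projective families with rational singularities.

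\emph{Step 4}: The line bundle. Let $\pi\colon X'\to X_0$ be a $\Q$-factorial terminalization. After base change, $\Delta\to\Def(X_0)$ lifts to $\Def(X')$, which gives a topologically trivial family $\X'\to\X|_\Delta$. Transporting the pullback of $c_1(\mathcal L^*_t)$ gives an integral class on $X'$ which is rationally $\pi^*c_1(\mathcal A|_{X_0})/k$. It is the class of a line bundle which is numerically trivial over $X_0$. By the relative base point free theorem this bundle descends to $X_0$. The resulting class in $H^2(X_0,\Z)=H^2(\X|_\Delta,\Z)$ is rationally $c_1(\mathcal A)/k$, so it is the class of a relatively ample line bundle $\mathcal L$. For $t\neq0$, the bundles $\mathcal L_t$ and $\mathcal L_t^*$ have the same integral Chern class and are therefore isomorphic.
\end{proof}

\begin{lem}\label{lem:compact}
Let $X_i$ be a sequence of polarized PSVs with the same Hilbert polynomial, with markings $H^2(X_i,\Z)_\tf\to\Lambda$ taking the polarization to $h$. Assume that their periods converge in $D$. Then there is a polarized family whose fiber over some point $z$ is a PSV, such that a subsequence of the $X_i$ consists of fibers over points converging to $z$.
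\end{lem}

\begin{proof}
Let $\mathcal F$ be the moduli stack of $K$-trivial varieties with an ample point of the Picard scheme and the given Hilbert polynomial. It is a Deligne--Mumford stack, of finite type by effective base point freeness \cite{Kol93} and separated by Lemma \ref{lem:MM}. So it has a finite surjective cover $Z\to\mathcal F$ by a scheme \cite[Th\'eor\`eme 16.6]{LMB00}. Lift $X_i$ to $z_i\in Z$. Passing to a subsequence and to a closed subvariety, we may assume that $Z$ is integral and that each proper closed subset contains only finitely many $z_i$.

Choose a smooth dense open set $Z^\circ$ over which the family is topologically locally trivial and has a simultaneous resolution. Each fiber over $Z^\circ$ has a unique reflexive $2$-form up to scalar. After shrinking $Z^\circ$, its top power is nonzero, so all these fibers are PSVs. Their BBF forms are locally constant by the Fujiki relation.

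Let $\Gamma_0\subseteq\Or(\Lambda,h)$ be torsion-free of finite index, and let $Z_1\to Z^\circ$ be the finite \'etale cover parametrizing markings modulo $\Gamma_0$. The period map from $Z_1$ to $M=\Gamma_0\backslash(\Omega\cap h^\perp)$ is algebraic \cite{Bor72}. Let $\overline Z_1$ be the normalization in $Z_1$ of a compactification $\overline Z$ of $Z$. The markings lift almost all $z_i$ to $Z_1$. A subsequence of the lifts, together with their periods, converges to a point $(\bar z,x)\in\overline Z_1\times M$ in the closure of the graph of the period map. Let $z\in\overline Z$ be the image of $\bar z$.

Choose an algebraic curve through $(\bar z,x)$ whose general point is in the graph. Its period map extends over $\bar z$, and the local monodromy is trivial since $\Gamma_0$ acts freely. By Proposition \ref{prop:fill}, after base change the curve has a limit in $\mathcal F$ which is a PSV. As $Z\to\mathcal F$ is proper, $z$ belongs to $Z$ and lies over this limit.
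\end{proof}

\subsection{Global tautological families}

\begin{thm}\label{thm:taut}~
\begin{enumerate}[\normalfont(i)]
\item Every model is a model of a tautological family $\X\to D$ over all of $D$.
\item Every isomorphism between polarized fibers of two such families extends to an equivalence.
\item If $\tG$ is the group of self-equivalences of $\X$, then $\tG\to\Or(\Lambda,h)$ has finite kernel and image of finite index.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\mathfrak M$ be the set of isomorphism classes of germs of tautological families with a fixed Hilbert polynomial. Give it the topology in which the germs of any one family form an open set. The projection $P\colon\mathfrak M\to D$ is a local homeomorphism. By \eqref{eq:lc} the space $\mathfrak M$ is Hausdorff, so it is metrizable by the Poincar\'e--Volterra theorem.

\emph{Step 1}: The map $P$ is proper. Let $x_i\in\mathfrak M$ with $P(x_i)\to p$. To find a convergent subsequence we may move $x_i$ by less than $1/i$, and so assume that $P(x_i)$ is generic. Then $x_i$ is determined by its marked fiber $(X_i,\phi_i)$, which is $\Q$-factorial and terminal. By Lemma \ref{lem:compact} we may assume that there are a polarized PSV $X$ and points $v_i\to0$ of $\Def(X)$ with polarized fibers $X_i$.

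Choose a $\Q$-factorial terminalization $\pi\colon X'\to X$ and lifts $t_i\to0$ of the $v_i$ to $\Def(X')$. The crepant morphism $X'_{t_i}\to X_i$ is an isomorphism. So $\phi_i$ defines a marking $\psi_i$ of $X'$ which takes the pullback of the polarization to $h$. The $\psi_1$-periods of the $t_i$ converge, and so do their images $P(x_i)$ under $\psi_i\psi_1^{-1}\in\Or(\Lambda,h)$. By proper discontinuity, $\psi_i$ equals a fixed $\psi$ along a subsequence. Along it, $x_i$ converges to the germ given by the model $(\pi,\psi)$.

\emph{Step 2}: Gluing. By Step 1, $P$ is a finite covering, so $\mathfrak M$ is a finite disjoint union of copies of $D$. The tautological families whose germs lie in a given copy form a gerbe on $D$. By \eqref{eq:lc}, and since $D$ is simply connected, its band is constant, given by a finite group $K$. Gerbes with this band are classified by $H^2(D,Z(K))$, where $Z(K)$ is the center \cite[IV.3.3.3]{Gir71}. This group vanishes, so the gerbe has a global object. This proves (i).

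\emph{Step 3}: Equivalences. In (ii), Lemma \ref{lem:Galois} gives an equivalence $(\gamma,F)$ of germs. After transporting one family by $\gamma$, the map $F$ is a germ of an isomorphism, and it extends over $D$ by \eqref{eq:lc}. For (iii), the isometries in $\Or(\Lambda,h)$ preserving $D$ permute the finitely many components of $\mathfrak M$. Those which fix the component of $\X$ lift to $\tG$, again by \eqref{eq:lc}. The kernel is finite by Lemma \ref{lem:rigid}.
\end{proof}

In particular, the group of Lemma \ref{lem:Galois}(ii) for a model at $t$ gives a subgroup $W_t\subseteq\tG$ acting trivially on $X_t$. Its orbits are the fibers of the classifying map $a_t\colon(D,t)\to\Def(X_t)$.

\begin{lem}\label{lem:arith}
Let $\tilde\rho=(\rho,F)\in\tG$ and let $T\subseteq h^\perp$ be a nondegenerate $\rho$-stable sublattice. A finite index subgroup of $\Or(T,\rho)$ is induced by elements of $\tG$ which commute with $\tilde\rho$ and act trivially on $T^\perp$.
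\end{lem}

\begin{proof}
The elements of a suitable congruence subgroup of $\Or(T,\rho)$ extend to $\Lambda$ by the identity on $T^\perp$, and the extensions commute with $\rho$. A finite index subgroup of them lifts to $\tG$. Its preimage acts by conjugation on the finite set of elements of $\tG$ over $\rho$. Take the stabilizer of $\tilde\rho$.
\end{proof}

\subsection{Wall classes}

Fix a tautological family $\X\to D$. Let $N_t\subseteq\Lambda_\Q$ be the orthogonal complement of $H^2(X_t,\Q)$. It equals $N(\pi)$ for any model at $t$, and it is orthogonal to $t$ and $h$. We have $N_s\subseteq N_t$ for $s$ near $t$. The set $B=\{t\mid N_t\neq0\}$ is locally $B_m\cap D$, so it is a nowhere dense closed analytic subset of $D$.

\begin{dfn}
A primitive class $\delta\in\Lambda\cap h^\perp$ with $q(\delta)<0$ is a \emph{wall class} of $\X$ if the connected hypersurface $D\cap\delta^\perp$ is contained in $B$.
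\end{dfn}

These hypersurfaces are components of $B$, so they form a locally finite collection. At a very general point $s$ of $D\cap\delta^\perp$, the rational classes orthogonal to $s$ and $h$ are the multiples of $\delta$. For a wall class we thus have $N_s=\Q\delta$, and hence $\delta\in N_t$ for all $t\in D\cap\delta^\perp$.

For a model $X'\to X_t$, the relative cone of curves $\NE(X'/X_t)$ is rational polyhedral and its faces can be contracted. This follows from the cone theorem applied to $(X',\varepsilon A)$, with $A$ effective and $-A$ relatively ample. We regard this cone and its dual, the relative nef cone, as cones in $N_t\otimes\R$.

\begin{prop}\label{prop:walls}
Let $t\in D$.
\begin{enumerate}[\normalfont(i)]
\item For every model of $\X$ at $t$, the extremal rays of $\NE(X'/X_t)$ are spanned by wall classes. Hence $N_t$ is spanned by the wall classes orthogonal to $t$.
\item For every such model and every wall class $\delta\perp t$, one of $\pm\delta$ lies in $\NE(X'/X_t)$.
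\item The family $\X$ has finitely many models at $t$, and their relative nef cones cover $N_t\otimes\R$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $c\colon X'\to\overline X$ contract an extremal ray, with primitive generator $\delta$. By Theorem \ref{thm:known}(iii), for $s\in D\cap\delta^\perp$ near $t$ it deforms to a morphism $X'_s\to\overline X_s$ onto a locally trivial deformation of $\overline X$. This morphism lowers $b_2$, so it contracts a curve. The curve has degree zero on $h\in H^2(\overline X,\Q)$, whence $s\in B$. So the analytic set $B$ contains an open subset of $D\cap\delta^\perp$, and thus all of it.

(ii) There are points $s$ arbitrarily close to $t$ with $N_s=\Q\delta$. Then $X'_s$ contains a curve whose class is a multiple of $\delta$. By Lemma \ref{lem:pos}, $q(a,\delta)\neq0$ for every polarization $a$ on $X'$. So $\delta$ has constant sign on the relative ample cone, and (ii) follows by duality.

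(iii) There are finitely many terminalizations of $X_t$, and the stabilizer of $t$ in $\Or(\Lambda,h)$ is finite. This gives finiteness. It now suffices to show that the union of the cones contains a neighborhood of each point in the relative interior of a facet of one of them. Indeed, the boundary of the union then has codimension at least two, so it is empty.

Let $c\colon X'\to\overline X$ be the extremal contraction defined by the facet, with $N(c)=\Q\delta$. We look for a marked terminalization $c^+\colon X^+\to\overline X$ with the following properties. It induces the same family $\overline\X$ over $(\Omega,t)$ as $c$, with the same markings of general fibers, and its relatively ample classes lie on the other side of $\delta^\perp$. Then $X^+\to X_t$ is a model of $\X$, since $\X$ is the ample model of $h$ on $\overline\X|_D$. Its relative nef cone contains the other side of the facet near the given point.

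If $c$ is divisorial, the group $W$ of $\overline X$ is nontrivial by Theorem \ref{thm:known}(iv). It fixes $\delta^\perp$ pointwise, so it contains the reflection in $\delta$. Take $c^+=c$ and compose the marking with this reflection.

If $c$ is small, let $c^+$ be its flop, marked by means of Lemma \ref{lem:Galois}(i) with $u=\mathrm{id}_{\overline X}$. Suppose that the relatively ample classes were on the same side. Then some $a\in\Lambda$ is ample on both $X'$ and $X^+$, and it polarizes their Kuranishi families $\X'$ and $\X^+$ over a ball around $t$ in $\Omega\cap a^\perp$. Any curve contracted by the maps to $\overline\X$ has class a nonzero multiple of $\delta$. So both maps are isomorphisms away from $\delta^\perp$, which does not contain the ball. By Lemma \ref{lem:rigid}, the resulting isomorphism $\X'\simeq\X^+$ over $\overline\X$ extends over $t$. Thus $X'\simeq X^+$ over $\overline X$, which is absurd.
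\end{proof}

\begin{prop}\label{prop:indep}
Let $m$ be a marked terminalization of $X$, let $h_1,h_2$ be polarizations on $X$, and let $\X_i\to D_i$ be the tautological family for $h_i$ with model $m$. Let $\delta$ be a wall class of $\X_1$ such that $\delta\perp h_2$ and $D_1\cap D_2\cap\delta^\perp\neq\emptyset$. Then $\delta$ is a wall class of $\X_2$.
\end{prop}

\begin{proof}
Rescaling the polarization does not change the family, so assume that $h_1,h_2$ are not proportional. Take $t\in D_1\cap D_2\cap\delta^\perp$. Then $t,\bar t,h_1,h_2,\delta$ are linearly independent, so $\Lambda$ has rank at least $5$. All models of $\X_1$ and $\X_2$ lie in one connected component of the moduli space of $\Lambda$-marked PSVs, because the $D_i$ are connected and two models at a point share their nearby generic fibers. By \cite[Theorem 1.1(2)]{BL22}, members of this component with equal periods are bimeromorphic.

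Apply Proposition \ref{prop:walls}(iii) to a general point of the hyperplane orthogonal to $\delta$ in the space $N_t\otimes\R$ of $\X_1$. Together with part (ii), this gives a model $X'_1$ of $\X_1$ at $t$ for which $\pm\delta$ spans an extremal ray. For $u\in\Omega\cap\delta^\perp$ near $t$, its contraction deforms to a bimeromorphic morphism from $X'_{1,u}$ which lowers $b_2$. By Hironaka's Chow lemma, positive-dimensional fibers of a proper modification contain curves. So $X'_{1,u}$ contains a curve.

Suppose that $\delta$ is not a wall class of $\X_2$, and let $X'_2$ be a model of $\X_2$ at $t$. Then $h_2$ is ample on $X'_{2,s}$ for some $s\in D_2\cap\delta^\perp$ near $t$. Choose $u\in\Omega\cap\delta^\perp$ near $s$ with $u^\perp\cap\Lambda_\Q=\Q\delta$. A curve in $X'_{2,u}$ would have degree zero on $h_2$. By Lemma \ref{lem:pos} there is no such curve.

The graph of a bimeromorphic map $X'_{1,u}\dashrightarrow X'_{2,u}$ is therefore finite over $X'_{1,u}$, so the map is a morphism. It contracts every curve. Its pullback on $H^2(-,\R)$ is injective, hence bijective. Thus a K\"ahler class of $X'_{1,u}$ vanishes on a curve, a contradiction.
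\end{proof}

\section{Admissible deformations of PEVs}\label{s:adm}

Let $(Y,h)$ be a polarized PEV with cover $X$. Choose a marked terminalization of $X$, with period $p$, and let $\X\to D$ be the tautological family of which it is a model.

A \emph{lift} of $g$ is an element $\tilde\rho=(\rho,F)\in\tG$ which fixes $p$ and induces $g$ on $X=X_p$. Lifts exist by Theorem \ref{thm:taut}(ii). The isometry $\rho$ fixes $p$ and $h$, so it has finite order, and it extends the action of $g$ on $H^2(X,\Q)$. The component through $p$ of its fixed locus in $D$ is
\[
D_\rho=D\cap\P(\ker(\rho-\xi)).
\]
If $d=2$, the eigenspace is real of signature $(2,*)$, and $D_\rho$ is of type IV. If $d\geq3$, it is isotropic with Hermitian signature $(1,*)$, and $D_\rho$ is a ball.

Over $D_\rho$ the map $F$ acts fiberwise, and $F^d=\mathrm{id}$ there by Lemma \ref{lem:rigid}. By Lemma \ref{lem:fix}(ii) we obtain an admissible polarized family
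\begin{equation}\label{eq:Y}
\Y=(\X|_{D_\rho})/G\to D_\rho .
\end{equation}
For $t\in D_\rho$, the map $a_t$ restricts to a finite map $(D_\rho,t)\to\Defad(Y_t)$. We call the lift \emph{maximal} if $\dim D_\rho=\dim\Defad(Y)$.

\begin{lem}\label{lem:max}
Maximal lifts exist. For a maximal lift, $a_t\colon(D_\rho,t)\to\Defad(Y_t)$ is surjective for every $t\in D_\rho$.
\end{lem}

\begin{proof}
Let $a\colon(\Omega,p)\to\Def(X)$ be the quotient by $W$. Lemma \ref{lem:Galois} with $u=g$ gives a lift whose isometry $\rho_0$ satisfies $a\circ\rho_0=g\circ a$. Hence $a^{-1}(\Def(X)^G)$ is the union of the fixed loci of the $w\rho_0$, $w\in W$. Near $p$, the fixed locus of $w\rho_0$ lies in its $\xi$-eigenspace, which is orthogonal to the invariant class $h$. So this locus is the germ of $D_{w\rho_0}$. As $\Def(X)^G$ is irreducible, one of these germs surjects onto it.

Each $\Def(X_t)$ is smooth of dimension $\operatorname{rk}\Lambda-2$. By openness of versality, the Kuranishi family of $X_t$ is thus also that of $X_s$ for $s\in D_\rho$ near $t$, compatibly with $G$. Since $\Def(X_t)^G$ is smooth, the function $s\mapsto\dim\Defad(Y_s)$ is locally constant on $D_\rho$. For a maximal lift it equals $\dim D_\rho$ everywhere, and a finite map between smooth germs of equal dimension is surjective.
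\end{proof}

From now on the lift is maximal, and $\Y$ is the family \eqref{eq:Y}.

\begin{proof}[Proof of Theorem \ref{thm:B} and Theorem \ref{thm:C}\emph{(i)}]
Put $T=\ker\Phi_d(\rho)\subseteq\Lambda\cap h^\perp$. Part (i) of Theorem \ref{thm:B} holds by construction.

\emph{Step 1}: The local structure. Let $t\in D_\rho$ and let $W'_t$ be the stabilizer of $D_\rho$ in $W_t$. An element of $W_t\setminus W'_t$ moves a general point of $D_\rho$ out of $D_\rho$. So the finite surjective map
\begin{equation}\label{eq:loc}
(D_\rho,t)/W'_t\to\Defad(Y_t)
\end{equation}
is generically injective. Its target is smooth, so it is an isomorphism. By the Chevalley--Shephard--Todd theorem, $W'_t$ acts through a complex reflection group. The last assertion of Theorem \ref{thm:C}(i) follows from Theorem \ref{thm:known}(iii) by taking $G$-fixed loci.

\emph{Step 2}: Let $\Y_i\to D_{\rho_i}$, $i=1,2$, be two families obtained from maximal lifts. We claim that every isomorphism $u$ of polarized PEVs between a fiber of $\Y_1$ and a fiber of $\Y_2$ is induced by an equivalence which maps $D_{\rho_1}$ onto $D_{\rho_2}$ and is $G$-equivariant there.

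By Theorem \ref{thm:taut}(ii) we may assume that the two tautological families coincide and that $u$ is the identity of $X_t$. By Lemma \ref{lem:max}, the germs of $D_{\rho_1}$ and $D_{\rho_2}$ at $t$ have the same image $\Def(X_t)^G$ under $a_t$. They are irreducible, so some $w\in W_t$ maps the first onto the second. Then $w(D_{\rho_1})=D_{\rho_2}$. The equivalence $w$ intertwines the two $G$-actions on $X_t$, hence on all fibers by Lemma \ref{lem:rigid}.

\emph{Step 3}: Part (ii). Every polarized PEV is a fiber of one of these families. By Step 2, two of them with a common fiber have the same fibers. The families therefore partition the isomorphism classes of polarized PEVs. By Lemma \ref{lem:max}, in any admissible polarized family the part containing a fiber is locally constant on the base. As $D_\rho$ is connected, (ii) follows.

\emph{Step 4}: Part (iii). Let $\tG_\rho\subseteq\tG$ consist of the equivalences which preserve $D_\rho$ and are $G$-equivariant over it. By Step 2, its orbits in $D_\rho$ are the isomorphism classes of fibers. The eigenspace $\ker(\rho-\xi)$ is spanned by $D_\rho$ if $d\geq3$, and by $D_\rho$ and its conjugate if $d=2$. So $\tG_\rho$ preserves this eigenspace and its Galois conjugates, and it maps to $\Or(T,\rho)$. Its image $\Gamma$ has finite index by Lemma \ref{lem:arith}.

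Finally, by Step 2 the stabilizer of $t$ in $\tG_\rho$ surjects onto $\Aut(Y_t,h)$. It contains $W'_t$ by Lemma \ref{lem:rigid}, and $a_t$ is equivariant for it. By \eqref{eq:loc}, the germ of $\Gamma\backslash D_\rho$ at $t$ is therefore $\Defad(Y_t)/\Aut(Y_t,h)$. Hence $\Gamma\backslash D_\rho$ is the coarse moduli space.
\end{proof}

The remaining statement follows from a depth argument in the style of Schlessinger \cite{Sch71}.

\begin{proof}[Proof of Theorem \ref{thm:C}\emph{(ii)}]
Let $j\colon Y^\circ\hookrightarrow Y$ be the open set over which $G$ acts freely. Its complement has codimension at least $\frac12\dim Y\geq3$ by Lemma \ref{lem:fix}(i). The direct image $\mathcal B$ of $\OO_X$ on $Y$ is Cohen--Macaulay, so
\[
j_*j^*\mathcal B=\mathcal B\qquad\text{and}\qquad R^1j_*j^*\mathcal B=0 .
\]
Let $Y_A$ be a flat deformation of $Y$ over a local Artinian $\C$-algebra $A$. The \'etale $G$-cover of $Y^\circ$ lifts uniquely to $Y_A^\circ$. Let $\mathcal B_A^\circ$ be its sheaf of algebras, and put $\mathcal B_A=j_*\mathcal B_A^\circ$.

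For a finite $A$-module $M$, the sheaf $\mathcal B^\circ_A\otimes_AM$ is an iterated extension of copies of $j^*\mathcal B$. Hence the functor $M\mapsto j_*(\mathcal B^\circ_A\otimes_AM)$ is exact with coherent values, and so it equals $M\mapsto\mathcal B_A\otimes_AM$. Thus $\mathcal B_A$ is flat over $A$ and defines an equivariant deformation $X_A$ of $X$. Its invariants are $j_*\OO_{Y_A^\circ}=\OO_{Y_A}$, so $X_A/G=Y_A$.

Conversely, the structure sheaf of any flat deformation of $X$ over $A$ is the direct image of its restriction over $Y^\circ$. So $X_A$ is the only equivariant deformation with quotient $Y_A$. The Kuranishi family of $Y$ is universal \cite[Lemma 3.1]{DTX25}. Hence $\Def(X)^G\to\Def(Y)$ is bijective on Artinian points, and it is an isomorphism.
\end{proof}

\section{The global Torelli theorem}\label{s:Torelli}

\begin{proof}[Proof of Theorem \ref{thm:A}]
We proceed in six steps.

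\medskip

\emph{Step 1}: Sections of the period map.

Let $y\in\NN$ have cover $X$ and period $p$, and let $h\in L^G$ be ample at $y$. Take $\X\to D$ and a lift $\tilde\rho$ of $g$ as in Section \ref{s:adm}. The marking gives inclusions $L\subseteq\Lambda$ and $\DD\subseteq D_\rho$. Put $N=N_p=L^\perp$. By Proposition \ref{prop:walls}(i), $N$ is spanned by wall classes. They are orthogonal to all of $\DD$, so $N\subseteq N_t$ for every $t\in\DD$. Therefore
\[
U=\{t\in\DD\mid N_t=N\}=\DD\setminus\bigcup_{\delta\notin N}\delta^\perp ,
\]
where $\delta$ runs over wall classes. This is the complement of a locally finite union of hyperplane sections, and it contains $p$.

Over $U$ the family $\X$ is locally trivial by Theorem \ref{thm:known}(iii). The groups $H^2(X_t,\Z)_\tf$ then form a local subsystem of $\Lambda$, so they all equal $L$. Thus $\Y|_U$ is a marked locally trivial family of PEVs. It defines a section $s\colon U\to\NN$ of $\Per$ through $y$, along which $h$ is ample. We call it a \emph{standard section} for $h$.

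\medskip

\emph{Step 2}: Any two standard sections agree on a dense open set containing the very general point of $\DD$.

Let $s_i\colon U_i\to\NN$ be standard sections for $h_i$, and assume first that they agree at a point. Let $V\subseteq U_1\cap U_2$ be the nonempty open set of those $t$ for which $h_1$ is ample at $s_2(t)$. By the Nakai--Moishezon criterion and the properness of relative Hilbert schemes, its complement is locally a countable union of closed analytic subsets. As $U_1\cap U_2$ is connected, these subsets are nowhere dense, and $V$ is connected.

Over $V$ both families are polarized by $h_1$. By Lemma \ref{lem:rigid}, the sheaf of equivariant marked isomorphisms between them is locally constant. It is nonempty at the point where the sections agree, by the local Torelli theorem. Hence $s_1=s_2$ on $V$.

The images of the standard sections form an open cover of the connected space $\NN$. So any two are joined by a finite chain in which consecutive images meet, and the claim follows.

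\medskip

\emph{Step 3}: The fibers.

Let $y_1,y_2$ have the same period $t$, and take standard sections $s_i$ through $y_i$. By Step 2 and Lemma \ref{lem:bir}, the PEVs of $y_1$ and $y_2$ are birational. If $\Amp(y_1)$ meets $\Amp(y_2)$, we can take $h_1=h_2$. Then $V=U_1\cap U_2$ contains $t$, so $y_1=y_2$.

For each of the countably many $h\in L^G$ which are ample somewhere on $\NN$, choose a standard section $s_h$. At a very general $p\in\DD$ all of them are defined and take the same value $y_0$. Any point over $p$ shares an ample class with some $s_h(p)$, so it equals $y_0$. This proves (i). Moreover, $\mathcal K=\Amp(y_0)$ contains $\Amp(y)$ for every $y\in\NN$. Of (ii), only the density remains to be shown.

\medskip

\emph{Step 4}: The periods which do not occur.

Fix a marked terminalization of the cover of $y_0$, and put $N=L^\perp\subseteq\Lambda_\Q$. For each $h\in\mathcal K\cap L$, Step 1 gives a tautological family $\X^h$ and a standard section through $y_0$, defined on an open set $U^h$. Set
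\begin{equation}\label{eq:Sigma}
\Sigma=\{\text{wall classes $\delta$ of }\X^h\mid\delta\perp L^G,\ \delta\notin N,\ \DD\cap\delta^\perp\neq\emptyset\}.
\end{equation}
By Proposition \ref{prop:indep}, this set does not depend on $h$. Its hyperplanes are locally finite in $\DD$, and none of them contains $p$.

Let $y\in\NN$ have period $t$, and let $h$ be ample at $y$. Over a ball around $t$ in $\DD$, consider $\X^h$ and the cover of the locally trivial Kuranishi family of $y$. Both are polarized by $h$, and by Step 2 they are isomorphic over an open subset. By Lemma \ref{lem:rigid} their fibers at $t$ are isomorphic. Hence $b_2(X^h_t)=\operatorname{rk}L$, that is, $N_t=N$. So $t\notin\delta^\perp$ for all $\delta\in\Sigma$.

\medskip

\emph{Step 5}: All other periods occur.

Let $t\in\DD$ lie on no $\delta^\perp$ with $\delta\in\Sigma$, and fix any $h\in\mathcal K\cap L$. Finitely many wall classes of $\X^h$ are orthogonal to $t$. By assumption, those outside $N$ are not orthogonal to $L^G$. So we can choose $\alpha\in L^G$ which is orthogonal to none of those outside $N$.

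By Proposition \ref{prop:walls}(iii), there is a model $X'\to X^h_t$ on which $\alpha$ is relatively nef. Let $c\colon X'\to\overline X$ contract the face $\alpha^\perp$ of $\NE(X'/X^h_t)$. Then $\overline X$ is a PSV, and $h'=kh+\alpha$ descends to an ample class on it for all $k\gg0$.

We claim that $N(c)=N$. The face is spanned by wall classes orthogonal to $t$ and $\alpha$, by Proposition \ref{prop:walls}(i), and these lie in $N$. Conversely, $N$ is spanned by wall classes orthogonal to $t$ and $\alpha$, and up to sign these lie in the face by Proposition \ref{prop:walls}(ii).

By Theorem \ref{thm:known}(iii), over a ball $S\subseteq\DD$ around $t$ the contraction $c$ deforms to a morphism onto a locally trivial family $\overline\X\to S$ polarized by $h'$. Since $h$ comes from $\overline X$, the morphism $\X'|_S\to\X^h|_S$ factors through $\overline\X$. Over $S\cap U^h$, the map $\overline\X\to\X^h$ is fiberwise a birational morphism between projective PSVs with equal $b_2$, so it is an isomorphism. Thus $G$ acts on $\overline\X$ over the connected dense open set $S\cap U^h$, preserving $h'$.

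By Lemma \ref{lem:rigid} the action extends over $S$, and the marking extends by local triviality. By Lemma \ref{lem:fix}(ii), $\overline\X/G$ is a marked locally trivial family of PEVs. Its members over $S\cap U^h$ lie in $\NN$, so its member $y$ over $t$ does too. This proves (iii). Since $h+\alpha/k\in\Amp(y)$ for all $k\gg0$ and $h$ was arbitrary, it also completes (ii).

\medskip

\emph{Step 6}: The stabilizer of $\NN$.

Let $T_L=\ker\Phi_d(g)\subseteq L$. The stabilizer acts on $\DD$ through a subgroup of $\Or(T_L,g)$. In the setting of Step 1, Lemma \ref{lem:arith} shows that a finite index subgroup of $\Or(T_L,g)$ is induced by equivalences $(\gamma,F)$ which commute with $\tilde\rho$ and fix $N$ pointwise. After passing to a further subgroup of finite index, they preserve $L$. They then preserve $\DD$ and $U$, and $F$ shows that $\gamma\cdot s(t)=s(\gamma t)$. So these isometries stabilize $\NN$, which proves (iv).
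\end{proof}

\section{Applications and examples}\label{s:app}

\subsection{Large deformations of $\Hilb^n(S)/G$}

Let $S$ be a K3 surface on which $G$ acts nonsymplectically and freely in codimension one. By \cite[Proposition 5.1]{DTX25}, small locally trivial deformations of $Y=\Hilb^n(S)/G$ have the same form. We now describe all of them up to birational equivalence.

\begin{prop}
Every member of a component $\NN$ containing $Y$ is birational to $\Sym^n(S')/G$, where $S'$ is a K3 surface with at most ADE singularities and $S'/G$ is an admissible deformation of $S/G$.
\end{prop}

\begin{proof}
The period domains of $S/G$ and $Y$ coincide; see the proof of \cite[Proposition 5.1]{DTX25}. Since $S$ is its own terminalization, the domain of Theorem \ref{thm:B} for $S/G$ is this domain $\DD$. Let $\mathscr S\to\DD$ be the resulting family of covers. Near the period of $Y$, a standard section through $Y$ is given by $t\mapsto\Hilb^n(S_t)/G$. Its members there are birational to the quotients of the fibers of $\Sym^n(\mathscr S/\DD)$, which is a polarized family of $K$-trivial varieties. By Lemma \ref{lem:bir} this holds along the whole section. By Step 2 of Section \ref{s:Torelli} and the same lemma, it holds along every standard section.
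\end{proof}

\subsection{The dimension bound in Theorem \ref{thm:C}}

A general EPW sextic $Y\subset\P^5$ is the quotient of an irreducible holomorphic symplectic fourfold by an antisymplectic involution \cite{OG06}, so it is a PEV. It deforms to a smooth sextic. The latter is simply connected with $h^{2,0}=0$, and hence is not a PEV. Thus $\Def(Y)\neq\Defad(Y)$. We do not decide here whether $\Def(Y)$ is always smooth in dimension four.

In dimension two, smoothness fails as well. Let $X$ be the double cover $z^2=f(x,y)$ of $\P^1\times\P^1$, where $f$ is general among the polynomials of bidegree $(4,4)$ with $f(-x,-y)=f(x,y)$ and $f(0,0)=0$. Then $X$ is a K3 surface with one node, which is the only fixed point of the antisymplectic involution $(x,y,z)\mapsto(-x,-y,-z)$. The quotient $Y$ is a PEV with one singular point, of type $\frac14(1,1)$. The group $H^2(Y,\mathscr T_Y)=H^2(X,\mathscr T_X)^G$ vanishes, as $H^2(X,\mathscr T_X)$ is dual to $H^0(X,\Omega_X^{[1]})=0$. So $\Def(Y)$ is smooth over the deformation space of the singularity, which has two irreducible components \cite{Pin74}.

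\end{document}
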